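# Compatible Hamilton cycles in random and pseudorandom graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An incompatibility system forbids certain pairs of adjacent edges of a graph, and it is $\Delta$-bounded if each edge lies in at most $\Delta$ forbidden pairs at each endpoint. Behague, Di Braccio, Granet and Lo proved that a $d$-regular graph with $d\ge(1/2+\varepsilon)n$ has a Hamilton cycle avoiding any $(1/2-o(1))d$-bounded system, and that the constant $1/2$ is optimal. We prove that the same constant holds in sparse graphs. It holds in every $(n,d,\lambda)$-graph for which $d/\lambda$ is a sufficiently large constant, even when $d$ is bounded. Measured against the degree of each vertex, it also holds in the random graph process at the moment when the minimum degree becomes two. For random graphs the best previous constant was $1-1/\sqrt2$, obtained by Krivelevich, Lee and Sudakov for $p\gg\log^8n/n$. We also extend both main theorems of Behague, Di Braccio, Granet and Lo to subgraphs of pseudorandom graphs.

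## 1 Introduction

### 1.1 Background and results

An *incompatibility system* for a graph $G$ is a set $\mathcal F$ of pairs of adjacent edges. A subgraph is *compatible* if it contains no pair from $\mathcal F$. The system is *$\Delta$-bounded at $v$* if every edge at $v$ is paired with at most $\Delta$ other edges at $v$, and *$\Delta$-bounded* if this holds at every vertex. The basic example consists of all adjacent pairs of equal colour in an edge-colouring. The compatible subgraphs are then the properly coloured ones.

Bollobás and Erdős [7] conjectured that an edge-coloured $K_n$ has a properly coloured Hamilton cycle if each colour appears fewer than $\lfloor n/2\rfloor$ times at each vertex. Alon and Gutin [3] proved this with the bound $(1-1/\sqrt2-o(1))n$, and Lo [19] with $(1/2-o(1))n$. Krivelevich, Lee and Sudakov [17] showed that large graphs of minimum degree $n/2$ have compatible Hamilton cycles for all $10^{-16}n$-bounded systems. Recently, Behague, Di Braccio, Granet and Lo obtained far better constants just above this degree.

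**Theorem 1.1** ([5, Theorems 1.6 and 1.7]). *Let $\delta>1/2$ and $\rho>0$, and let $G$ be a sufficiently large $n$-vertex graph with $\delta(G)\ge\delta n$. Then $G$ has a compatible Hamilton cycle for every $(1-\rho)\frac{\delta+\sqrt{2\delta-1}}{4}n$-bounded system. If all degrees of $G$ are $(1+o(1))d$, then it has one for every $(1-\rho)d/2$-bounded system.*

The second bound cannot be improved, because of an obstruction present in every graph. The regular case of the following statement is [5, Proposition 1.4], which builds on an example of Fujita and Magnant [13].

**Proposition 1.2.** *Every graph has an edge-colouring with no properly coloured Hamilton cycle in which each colour appears at most $\lceil d(v)/2\rceil+1$ times at each vertex $v$.*

For sparse graphs, the known results fall short of this obstruction.

**Theorem 1.3** (Krivelevich, Lee and Sudakov [16]). *There is $\mu>0$ such that, for $p\gg\log n/n$, asymptotically almost surely (a.a.s.) $G(n,p)$ has a compatible Hamilton cycle for every $\mu np$-bounded system. If $p\gg\log^8n/n$, then $\mu$ may be any constant below $1-1/\sqrt2$.*

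An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $\lambda$. Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [10] settled a conjecture of Krivelevich and Sudakov by proving that such graphs are Hamiltonian once $d/\lambda$ is a large constant. This was extended in [8] to their subgraphs of minimum degree $(1/2+\varepsilon)d$. In these subgraphs, Aigner-Horev, Hefetz and Person [1] found Hamilton cycles avoiding any $\mu d$-bounded system, for a small constant $\mu$. Their result also permits forbidden pairs of disjoint edges.

We determine the optimal constant in both the pseudorandom and the random setting.

**Theorem 1.4.** *For every $\varepsilon>0$ there is $C$ such that every $(n,d,\lambda)$-graph with $d/\lambda\ge C$ has a compatible Hamilton cycle for every $(1/2-\varepsilon)d$-bounded incompatibility system.*

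Taking $G=K_n$ gives Lo's theorem, and taking the empty system gives the spectral theorem of [10]. The result applies, for example, to Ramanujan graphs of large constant degree that are not bipartite.

**Theorem 1.5.** *Let $\varepsilon>0$. Let $G$ be the first graph of minimum degree two in the random graph process on $n$ vertices, or let $G=G(n,p)$ with $np-\log n-\log\log n\to\infty$. Then a.a.s. $G$ has a compatible Hamilton cycle for every system that is $(1/2-\varepsilon)d_G(v)$-bounded at each vertex $v$.*

This strengthens the hitting time theorem of Ajtai, Komlós and Szemerédi [2] and Bollobás [6]. It implies that Theorem 1.3 holds with $\mu=1/2-\varepsilon$ for all $p\ge C(\varepsilon)\log n/n$. By Proposition 1.2, the constant $1/2$ is best possible in Theorems 1.4 and 1.5.

Our method also allows edges to be deleted first. A graph is *$(p,\beta)$-bijumbled*, where $0<p\le1$, if
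$$\big|e(X,Y)-p|X||Y|\big|\le\beta\sqrt{|X||Y|}$$
for all vertex sets $X,Y$. Every $(n,d,\lambda)$-graph is $(d/n,\lambda)$-bijumbled by the expander mixing lemma, so the next result contains Theorem 1.4.

**Theorem 1.6** (Almost regular subgraphs). *For all $\varepsilon,\rho>0$ there is $c>0$ with the following property. Let $\Gamma$ be an $n$-vertex $(p,\beta)$-bijumbled graph with $\beta\le cpn$. Let $G$ be a spanning subgraph with all degrees $(1\pm c)d$, where $d\ge(1/2+\varepsilon)pn$. Then $G$ has a compatible Hamilton cycle for every $(1-\rho)d/2$-bounded system.*

**Theorem 1.7.** *For all $\rho>0$ and $1/2<\delta\le1$ there is $c>0$ with the following property. Let $\Gamma$ be an $n$-vertex $(p,\beta)$-bijumbled graph with $\beta\le cpn$ and $\Delta(\Gamma)\le2pn$. Then every spanning subgraph of minimum degree at least $\delta pn$ has a compatible Hamilton cycle for every $(1-\rho)\frac{\delta+\sqrt{2\delta-1}}4pn$-bounded system.*

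Theorem 1.1 is the case $\Gamma=K_n$ of these two results.

### 1.2 Corollaries for properly coloured Hamilton cycles

Forbidding adjacent edges of equal colour gives sparse asymptotic versions of the Bollobás–Erdős conjecture. Both are sharp by Proposition 1.2.

**Corollary 1.8.** *Let $d/\lambda\ge C(\varepsilon)$. If an $(n,d,\lambda)$-graph is edge-coloured so that each colour appears at most $(1/2-\varepsilon)d$ times at each vertex, then it has a properly coloured Hamilton cycle.*

**Corollary 1.9.** *Let $G$ be as in Theorem 1.5. A.a.s., every edge-colouring of $G$ in which each colour appears at most $(1/2-\varepsilon)d_G(v)$ times at each vertex $v$ has a properly coloured Hamilton cycle.*

### 1.3 Paper outline and proof overview

Section 2 proves Proposition 1.2. Section 3 states a general result, Theorem 3.1, from which all our theorems follow. Sections 4 and 5 contain sparse counterparts of the covering and connecting lemmas of [5].

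The covering lemma leaves a small linear number of paths. In [5] these are absorbed by structures of bounded size, which need not exist in a graph of large girth. We use rotations instead. Below the threshold $1/2$, any two edges at a vertex are both compatible with many further edges there. This lets us plant short random paths, called gadgets, at whose centres one can rotate in either direction (Section 6).

Each gadget can be used only once, so all the paths must be merged with a small linear number of rotations. We achieve this in Section 7 by working in phases. When $m$ paths remain, a merge costs $O(\log(n/m))$ rotations on average. It may create cycles, but only cycles of length at least about $4n/m$. Each phase therefore halves the number of components, and the costs are summable.

Section 8 builds a structure that closes a linear forest with prescribed ends into one cycle. Section 9 completes the proofs, and Section 10 lists open problems.

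Several ideas come from earlier work. Rotations were adapted to incompatibility systems in [16, 17]. From [10] we take the plan of rotating in a linear forest, confining two ends to disjoint families of paths, and finishing with a linking structure. Our switches resemble the absorbers of [5, 20] and the comparison gadgets of [14]. We grow trees by the method of Friedman and Pippenger [11], with Johannsen's rollback step (see [9]).

### 1.4 Notation

We write $e(X,Y)$ for the number of ordered pairs in $X\times Y$ that form edges. A walk is *compatible* if any two consecutive edges are distinct and do not form a forbidden pair.

A *dart* is an ordered pair $x=(u,v)$ with $uv\in E(G)$, and $v$ is its *tip*. A vertex $z$ *extends* $x$ if $uvz$ is a compatible walk. For a set $X$ of darts, $N(X)$ is the set of vertices that extend some member of $X$. An *end* of a subgraph $F$ is a dart $(u,v)$ with $uv\in E(F)$ and $d_F(v)=1$.

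In a hierarchy of constants, $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

## 2 Upper bound

*Proof of Proposition 1.2.* Orient the graph so that the indegree and outdegree of each vertex differ by at most one. To do so, join a new vertex to all vertices of odd degree and follow Euler tours. Now reverse all edges entering one fixed vertex $x$, and colour every edge by its head.

At a vertex $v$, colour $v$ appears at most $\lceil d(v)/2\rceil+1$ times and any other colour at most once. The edges of a properly coloured Hamilton cycle would have distinct heads, so every vertex would be a head. But $x$ is the head of no edge. ∎

## 3 Preliminaries

### 3.1 A general statement

**Theorem 3.1.** *Let $0<\theta\ll\alpha\le1/100$ and $d\ge1/\theta$. Let $G$ be an $n$-vertex graph with an incompatibility system and a matching $M$. Suppose that:*

- **(A1)** *all degrees lie in $[\alpha d,d/\alpha]$, and all but at most $\theta n$ of them are $(1\pm\theta)d$;*
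- **(A2)** *$e(X,Y)\le\frac d{\alpha n}|X||Y|+\theta d\sqrt{|X||Y|}$ for all $X,Y\subseteq V(G)$;*
- **(A3)** *$e(X,Y)\ge\alpha d|X|$ whenever $|X|\ge\theta n$ and $|Y|\ge(1/2-\alpha)n$;*
- **(A4)** *every dart with tip $v$ is extended by at least $(1/2+\alpha)d(v)$ vertices;*
- **(A5)** *every vertex has at most $\theta d$ neighbours in $V(M)$.*

*Then $G$ has a compatible Hamilton cycle containing $M$.*

Until this theorem is proved, we fix such $G$ and $M$ and constants
$$\theta\ll\gamma\ll\zeta\ll\xi\ll\kappa\ll q\ll\sigma\ll\nu\ll\alpha,\qquad \ell:=5/\nu .$$
Implicit constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\alpha$.

By (A1) we have $n\ge\alpha/\theta$, so both $n$ and $d$ are large in terms of $\gamma$. By (A1) and (A5), $|V(M)|\le\theta n/\alpha$. By (A4),
$$\text{any two darts with tip $v$ have at least $2\alpha d(v)$ common extensions.}\tag{3.1}$$

### 3.2 Probabilistic tools

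We use the standard forms of the Chernoff bound and the Lovász local lemma [4]. We also use McDiarmid's inequality. It states that a function of $m$ independent variables, each of which can change it by at most $b$, deviates from its mean by at least $s$ with probability at most $2\exp(-2s^2/(mb^2))$.

The following is the fractional form of the Frankl–Rödl–Pippenger theorem.

**Theorem 3.2** (Kahn [15]). *For all $k\in\mathbb N$ and $\eta>0$ there is $\eta'>0$ with the following property. Let $f$ be a fractional matching of a $k$-uniform hypergraph, and suppose that the edges containing any two given vertices have total weight at most $\eta'$. Then the hypergraph has a matching of size at least $(1-\eta)\sum_ef(e)$.*

### 3.3 Small sets and regularising

**Fact 3.3.** *If $\tau\ge\gamma$ and $|Y|\le\alpha\tau n/2$, then at most $\theta|Y|$ vertices have at least $\tau d$ neighbours in $Y$.*

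*Proof.* If $X$ is the set of these vertices, then (A2) gives $\tau d|X|\le\tau d|X|/2+\theta d\sqrt{|X||Y|}$. Hence $|X|\le(2\theta/\tau)^2|Y|\le\theta|Y|$. ∎

Taking $\tau=\alpha/2$ and using (A1) and (A4), we obtain
$$|N(X)|\ge\alpha^2n/4\quad\text{for every set $X$ of darts with at least $\gamma n$ distinct tips.}\tag{3.2}$$

**Lemma 3.4.** *Let $Z\subseteq V(G)$ with $|Z|\le\sigma n$. There is $U\subseteq V(G)\setminus Z$ with $|U|\ge n-|Z|-2\theta n$ such that $H=G[U]$ has the following properties.*

1. *Every $v\in U$ has $d_G(v)=(1\pm\theta)d$ and fewer than $\sqrt\sigma d$ neighbours outside $U$.*
2. *Every dart of $G$ with tip $v\in U$ is extended by at least $(1/2+3\alpha/4)d_H(v)$ vertices of $U$.*
3. *If $S,T\subseteq U$ and $|S|+|T|\le|U|$, then at least $\alpha d(|S|+|T|)/2$ darts $(u,v)$ of $H$ satisfy exactly one of $u\in S$ and $v\in T$.*
4. *There is $w:E(H)\to[1-\alpha/8,1+\alpha/8]$ with total weight $d$ at every vertex.*

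*Proof.* Delete $Z$ and all vertices whose degree is not $(1\pm\theta)d$. Then repeatedly delete any vertex with at least $\sqrt\sigma d$ deleted neighbours. Fact 3.3, applied after each deletion, shows that the second step deletes at most $\theta n$ vertices. The remaining set $U$ satisfies (1), and (2) follows from (A4).

For (3), we may assume by symmetry that $|S|\ge|T|$. Then $|U\setminus T|\ge(1/2-\alpha)n$. If $|S|\ge\theta n$, then $e(S,U\setminus T)\ge\alpha d|S|$ by (A3). Otherwise (A2) gives $e(S,T)=O(\theta d|S|)$, and the same bound follows from (1).

For (4), take the bipartite double cover of $H$, whose edges are the darts of $H$. Put supply $d-d_H(v)$ at the left copy of $v$ and the same demand at its right copy. Let every edge carry up to $\alpha/8$ in either direction. The supplies and demands have absolute value at most $2\sqrt\sigma d$, so (3) shows that every cut has enough capacity. By the max-flow min-cut theorem there is a feasible flow $g$, which we measure from left to right. Set $w(uv)=1+(g(u,v)+g(v,u))/2$. ∎

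## 4 Finding a compatible linear forest

**Lemma 4.1.** *If $|Z|\le\sigma n$, then $G-Z$ has a spanning compatible linear forest with at most $\gamma n$ components, some of which may be isolated vertices.*

*Proof.* Take $U$, $H$ and $w$ from Lemma 3.4, and fix $v\in U$. Each edge of $H$ at $v$ is compatible with other edges at $v$ of total weight at least $(1+\alpha)d/2$.

We claim that there are numbers $0\le Q_v(e,f)\le2w(e)w(f)/(\alpha d)$, supported on compatible pairs of distinct edges at $v$, with row sums $w(e)$ and column sums $w(f)$. By the max-flow min-cut theorem, it suffices to show that the capacity between any two sets $S,T$ of edges at $v$ is at least $w(S)+w(T)-d$. If this quantity is positive, we may assume that $w(T)>d/2$. Each member of $S$ is then compatible with weight at least $\alpha d/2$ in $T$, so the capacity is at least $w(S)$. This proves the claim.

Consider the Markov chain on the darts of $H$ that moves from $(u,v)$ to $(v,z)$ with probability $Q_v(uv,vz)/w(uv)$. These probabilities are at most $3/(\alpha d)$, and the distribution proportional to $w$ is stationary. Let $k=\lceil3/\gamma\rceil$, and let $v_1\dots v_k$ be the compatible walk traced by the stationary chain. Each $v_i$ is uniform on $U$, and the walk is a path with probability $1-O(k^2/d)$.

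Give each $k$-subset of $U$ weight $|U|/k$ times the probability that it equals $\{v_1,\dots,v_k\}$. This is a fractional matching of total weight $(1-O(k^2/d))|U|/k$, in which each pair of vertices has weight $O(k/d)$. By Theorem 3.2, disjoint compatible $k$-vertex paths cover all but $\gamma n/3$ vertices of $U$. Add the other vertices of $G-Z$ as isolated vertices. ∎

## 5 Connecting

The next proof follows the growth argument of [5, Section 5].

**Lemma 5.1.** *Let $|Z|\le\sigma n$. Let $X$ and $Y$ be sets of darts with tips in $Z$, each having at least $\gamma n$ distinct tips. Then there are $(u,v)\in X$, $(u',v')\in Y$ and a path $J$ in $G-Z$ on at most $\ell$ vertices such that $uvJv'u'$ is a compatible walk.*

*Proof.* Take $H=G[U]$ from Lemma 3.4. For a set $A$ of darts of $H$, let $A'$ consist of the darts $(v,z)$ of $H$ such that $z$ extends at least $\nu^2d$ members of $A$ with tip $v$. Let $p_v$ be the proportion of the darts of $H$ with tip $v$ that lie in $A$. Let $p_v'$ be the proportion of the darts $(v,z)$ of $H$ that lie in $A'$.

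If $p_v\ge1/2$, then $p'_v=1$ by Lemma 3.4(2). If $\nu\le p_v<1/2$, double counting gives $p_v(1/2+3\alpha/4)\le p_vp_v'+2\nu^2$, so $p'_v\ge(1+\alpha)/2$. In all cases, $p'_v\ge p_v+\alpha\min\{p_v,1-p_v\}-2\nu$. Hence
$$|A'|\ge|A|+\alpha\operatorname{dev}(A)-3\nu dn,\qquad\text{where }\operatorname{dev}(A):=\sum_{v\in U}d_H(v)\min\{p_v,1-p_v\}.\tag{5.1}$$

We claim that $|A''|\ge|A|+\nu dn$ whenever $\alpha^2dn/20\le|A|\le e(H)$. Suppose not. By (5.1), the quantities $\operatorname{dev}(A)$, $\operatorname{dev}(A')$ and $\big||A'|-|A|\big|$ are all $O(\nu dn)$. Let $S=\{v:p_v\ge1/2\}$, and define $T$ from $A'$ as $S$ is defined from $A$.

The set $A'$ contains all darts starting in $S$, and there are $|A|\pm\operatorname{dev}(A)$ of these. Moreover, $A'$ differs in $\operatorname{dev}(A')$ darts from the set of darts with tip in $T$. So only $O(\nu dn)$ darts $(u,v)$ satisfy exactly one of $u\in S$ and $v\in T$, and both $|S|$ and $|T|$ lie in $[\alpha^2n/30,2n/3]$. This contradicts Lemma 3.4(3), applied to $S,T$ or to their complements, and proves the claim.

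For each $z\in N(X)\cap U$, fix a dart $(u,v)\in X$ extended by $z$. Put into $A_0$ all darts $(z,z')$ of $H$ such that $z'$ extends $(v,z)$. By (3.2), $|A_0|\ge\alpha^2dn/20$. Let $A_{i+1}=A_i'$, and define $B_0,B_1,\dots$ from $Y$ in the same way.

By the claim, there are $i,j\le2/\nu$ such that $A_i$ and $B_j$ each contain more than half of the $2e(H)$ darts of $H$. So the reverse of some dart in $A_i$ lies in $B_j$. Trace this dart back to $A_0$ and its reverse back to $B_0$. At each step there are at least $\nu^2d>\ell$ choices, so all vertices can be chosen distinct. They form the required path $J$. ∎

**Corollary 5.2.** *Let $F$ be a compatible linear forest with $m$ paths and no isolated vertices. Let $Z\supseteq V(F)$ satisfy $|Z|+\ell m\le\sigma n$. Using at most $\ell m$ new vertices, all outside $Z$, we can join paths of $F$ to obtain a compatible linear forest with at most $3\gamma n$ paths.*

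*Proof.* While more than $3\gamma n$ paths remain, divide them into two almost equal groups. Take one end of each path and apply Lemma 5.1, avoiding $Z$ and all vertices added so far. ∎

## 6 Gadgets

### 6.1 Planting gadgets

A *gadget* is a labelled compatible path $z_{-4}z_{-3}\dots z_3z_4$. Its *centre* is $z_0$. Its *exits* are the darts $(z_2,z_1)$ and $(z_{-2},z_{-1})$, and its *fuses* are the edges $z_2z_3$ and $z_{-2}z_{-3}$.

A gadget *accepts* a dart $(u,v)$ if both $uvz_0z_1$ and $uvz_0z_{-1}$ are compatible walks. An ordered pair of distinct gadgets $(z_i)$, $(z'_i)$ is a *bridge* between darts $(u,v)$ and $(u',v')$ if
$$uvz_0z_{-1},\qquad z_2z_1z_1'z_2',\qquad u'v'z_0'z_{-1}'$$
are compatible walks. In a family of vertex-disjoint gadgets, each gadget belongs to at most $2d/\alpha$ bridges, because $z_1z_1'$ must be an edge.

A *kit* is a pair $(\mathcal P,\mathcal Q)$ of families of gadgets, all vertex-disjoint, such that:

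- **(K1)** every dart of $G$ is accepted by at least $\kappa d$ gadgets of $\mathcal P$;
- **(K2)** for any sets $X,Y$ of darts of gadgets in $\mathcal P$ with $|X|,|Y|\ge\xi n$, at least $\kappa dn$ pairs of gadgets in $\mathcal Q$ are bridges between a member of $X$ and a member of $Y$.

**Lemma 6.1.** *There are four kits whose gadgets are pairwise vertex-disjoint, avoid $V(M)$, and number $O(qn)$ in total.*

*Proof.* A *random walk centred at $z_0$* is obtained as follows. Choose a uniformly random neighbour $z_1$ of $z_0$. Then continue in both directions by uniformly random extensions until $z_{-4}$ and $z_4$ are reached. Each step takes any given value with probability $O(1/d)$.

*The families $\mathcal P_i$.* Each vertex, independently with probability $q$, proposes a random walk centred at itself, with a uniformly random label in $\{1,2,3,4\}$. The expected number of proposals through any given vertex is $O(q)$. Let $\mathcal P_i$ consist of the proposals with label $i$ that are paths, avoid $V(M)$ and meet no other proposal.

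Fix a label $i$ and a dart $x$ with tip $v$. First reveal the proposals of the neighbours of $v$. Let $T$ count those that have label $i$, are paths avoiding $V(M)$, accept $x$, and meet no other revealed proposal.

By (A4) and (3.1), a random walk centred at an extension of $x$ satisfies the conditions for accepting $x$ with probability at least $\alpha$. Suppose its centre is outside $V(M)$. Then it repeats a vertex or meets $V(M)$ with probability $O(\theta)$, and it meets another proposal with probability $O(q)$. Thus $\mathbb ET=\Omega(qd)$.

The proposals counted by $T$ are disjoint, so changing the choice of one vertex changes $T$ by at most $20$. By McDiarmid's inequality, $T=\Omega(qd)$ except with probability $e^{-\Omega(q^2d)}$. Now reveal the other proposals. The number that meet one of the $T$ paths is a sum of independent indicators with mean $O(qT)$, so it exceeds $T/18$ with probability $e^{-\Omega(T)}$. Each of them meets at most nine of the $T$ paths. Hence (K1) fails for $x$ and $i$ with probability at most $e^{-\kappa d}$.

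The probability that a given vertex has more than $2qd/\alpha$ proposing neighbours is also at most $e^{-\kappa d}$. Each of these bad events is determined by the choices within bounded distance of one vertex, so it is mutually independent of all but $d^{O(1)}$ others. The local lemma lets us avoid them all. Double counting then shows that there are $O(qn)$ proposals. Fix this outcome.

*The families $\mathcal Q_i$.* For each label $i$, sample $\lceil qn\rceil$ independent random walks with uniformly random centres. Retain those that are paths and avoid $V(M)$, all earlier gadgets and all other samples. Let $\mathcal Q_i$ be the retained samples with label $i$. Note that a sample contains any given vertex with probability $O(1/n)$.

Fix $i$ and sets $X,Y$ as in (K2), each of size $\lceil\xi n\rceil$. By (3.2) and (A3), more than $n/2$ vertices have at least $\alpha^3d/4$ neighbours in $N(X)$, and the same holds for $N(Y)$. Applying (A3) to these two vertex sets, we find $\Omega(d^3n)$ walks $z_0z_1z_1'z_0'$ with $z_0\in N(X)$ and $z'_0\in N(Y)$.

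Two given samples begin with the edges $z_0z_1$ and $z_0'z_1'$ of a given such walk with probability $\Omega((nd)^{-2})$. By (3.1), their choices of $z_{-1},z_2,z'_{-1},z'_2$ then meet the conditions for a bridge with probability at least $(2\alpha)^4$. So the two samples meet these conditions with probability $\Omega(d/n)$.

On the other hand, they intersect with probability $O(1/n)$. The probability that $z_1z_1'$ is an edge and one of them is discarded for another reason is $O(qd/n)$. The expected number of bridges between $X$ and $Y$ in $\mathcal Q_i$ is therefore $\Omega(q^2dn)$.

Changing one sample alters at most $20$ retained gadgets, and so alters the number of bridges by $O(d)$. By McDiarmid's inequality, there are fewer than $\kappa dn$ bridges with probability at most $e^{-\kappa n}$. There are at most $4\binom{2n}{\lceil\xi n\rceil}^2<e^{\kappa n}$ choices of $i,X,Y$, so some outcome satisfies (K2) for all four labels. ∎

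We fix these four kits from now on.

### 6.2 Growing trees

Fix one kit $(\mathcal P,\mathcal Q)$ and let $t=\lfloor\sqrt\xi n\rfloor$. A *request* $x$ consists of a dart and a list $\Lambda(x)\subseteq\mathcal P$ of at least $\kappa^4d$ gadgets accepting that dart. It is *full* if the list contains all such gadgets. A family of requests may use a dart more than once, but we always require each vertex to be the tip of at most ten requests.

Write $\Lambda(X)=\bigcup_{x\in X}\Lambda(x)$. Then
$$|\Lambda(X)|\ge100|X|\quad\text{whenever }|X|\le t.\tag{6.1}$$
Indeed, otherwise Fact 3.3, applied to the centres of $\Lambda(X)$ with $\tau=\kappa^4$, would give $|X|/10\le100\theta|X|$.

Let $L$ be a family of requests, and let $Z\subseteq\mathcal P\cup\mathcal Q$ be a set of gadgets, which we call *used*. The pair $(L,Z)$ is *good* if $|Z|\le t$ and
$$|\Lambda(X)\setminus Z|\ge2|X|\quad\text{for all }X\subseteq L\text{ with }|X|\le t.$$
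By (6.1), $(L,\emptyset)$ is always good. Goodness is preserved by removing elements from $L$ or $Z$. It is also preserved by adding members of $\mathcal Q$ to $Z$, provided $|Z|$ stays at most $t$.

**Lemma 6.2.** *Let $(L,Z)$ be good.*

1. *If $|Z|\le t-2$ and $x\in L$, then $(L-x,Z\cup\{P,P'\})$ is good for some distinct $P,P'\in\Lambda(x)\setminus Z$.*
2. *If $x$ is a request and $P,P'\in\Lambda(x)\cap Z$ are distinct, then $(L+x,Z\setminus\{P,P'\})$ is good.*
3. *There is $Z^+\supseteq Z$ with $|Z^+|\le2|Z|$ such that $(L\cup L',Z)$ is good for every family $L'$ of new requests whose lists avoid $Z^+$.*

*Proof.* (1) Suppose that $b:L\to\{0,1,2\}$ has $b(x)>0$, and that $s(X):=|\Lambda(X)\setminus Z|-\sum_{y\in X}b(y)$ is non-negative whenever $|X|\le t$. Call such a set $X$ *tight* if $s(X)=0$. By (6.1), tight sets have size at most $t/2$. As $s$ is submodular, the union of two tight sets is tight.

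Let $T$ be the union of all tight sets not containing $x$. Since $s(T+x)\ge0$, there is $P\in\Lambda(x)\setminus(Z\cup\Lambda(T))$. Adding $P$ to $Z$ and lowering $b(x)$ by one keeps $s$ non-negative. Start with $b\equiv2$ and do this twice.

(2) If $x\in X$, then $|\Lambda(X)\setminus(Z\setminus\{P,P'\})|\ge|\Lambda(X-x)\setminus Z|+2\ge2|X|$. For other sets the condition is immediate.

(3) Let $T\subseteq L$ be a largest set with $|T|\le t$ and $|\Lambda(T)\setminus Z|\le4|T|$. By (6.1), $|T|\le|Z|/96$, so $Z^+=Z\cup\Lambda(T)$ has size at most $2|Z|$.

Let $X\subseteq L\cup L'$ with $|X|\le t$. If $|X|>t/2$, the required inequality follows from (6.1). Otherwise, split $X$ into $X_0\subseteq T$, $X_1\subseteq L\setminus T$ and $X_2\subseteq L'$. We have $|\Lambda(X_i)\setminus Z^+|\ge4|X_i|$ for $i=1$ by the maximality of $T$, and for $i=2$ by (6.1). Therefore
$$|\Lambda(X)\setminus Z|\ge2|X_0|+4\max\{|X_1|,|X_2|\}\ge2|X|.\qquad∎$$

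We use this lemma through the following procedure, called a *search*. Start with a good pair $(L,Z)$ with $|Z|\le\xi n$, and with $j$ requests in $L$ as roots, where $1\le j\le\xi n$. Apply Lemma 6.2(1) to each root, obtaining two gadgets. For each of these, select a request in $L$ whose dart lies in that gadget, and make it a child of the root. The selection rule is specified in each application and may depend on the branch leading to the gadget.

Repeat level by level until there are at least $\xi n$ leaves. This produces binary trees of depth at most $\log_2(n/j)$ on at most $4\xi n$ distinct, previously unused gadgets.

We may then *keep* any one branch and undo all other steps by Lemma 6.2(2). The resulting pair is good. The set $Z$ has gained only the gadgets on that branch, and $L$ has lost only the requests on that branch other than the leaf. Since $t$ is much larger than $\xi n$, we may also run two searches, continue either for three more levels, and only then choose one branch to keep from each.

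## 7 Merging paths

In this section we work with one kit $(\mathcal P,\mathcal Q)$. Unless stated otherw, gadgets and centres are those of this kit.

Let $F$ be a compatible subgraph of maximum degree at most two. Let $(u,v)$ be an end of $F$ that is accepted by a gadget contained in $F$. A *rotation* adds $vz_0$ and deletes one of $z_0z_1$ and $z_0z_{-1}$. It preserves compatibility, replaces $(u,v)$ by an exit of the gadget, and leaves the other ends unchanged.

At least one of the two rotations creates no new cycle, and we call such a rotation *safe in $F$*. Indeed, if $v$ and $z_0$ lie in different components, both choices work. Otherwise we delete the edge at $z_0$ on the side of $v$.

Now suppose that a bridge between two ends $(u,v)$ and $(u',v')$ is contained in $F$. *Bridging* adds $vz_0$, $z_1z_1'$ and $v'z_0'$, and deletes $z_0z_1$ and $z'_0z'_1$. It preserves compatibility, removes these two ends, and leaves the others unchanged.

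A triple $(F,L,Z)$ is a *configuration* if:

- $F$ is a compatible subgraph with all degrees $1$ or $2$, which contains the vertices of all gadgets and the edges of all gadgets outside $Z$;
- $(L,Z)$ is good, and $L$ consists of full requests, at most three with any one tip;
- $L$ contains a request for every dart of every gadget outside $Z$.

**Lemma 7.1.** *Let $(F,L,Z)$ be a configuration with $|Z|\le\zeta n$. Let $r\ge\gamma^{-1/2}$ and $1\le k\le n/r^3$, and suppose that $F$ has no cycle shorter than $r$. Let $X$ be a set of $2k$ ends of $F$, each having a request in $L$.*

*Then rotations and bridgings with $O(k\log(n/k))$ distinct gadgets outside $Z$ produce a configuration $(F',L',Z')$, where $Z'$ is $Z$ together with these gadgets, such that:*

1. *the ends of $F'$ are the ends of $F$ outside $X$;*
2. *$L'$ is obtained from $L$ by removing one request for each member of $X$ and some requests for exits of gadgets in $Z'\setminus Z$;*
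3. *$F'$ has no cycle shorter than $r$;*
4. *if $F$ is a linear forest with at most $r^2$ centres on each path, then $F'$ is a linear forest.*

*Proof.* We first move the ends in $X$ to convenient positions. We then rotate two halves of them in separate parts of $F$, and bridge them in pairs.

*Step 1: segments.* Divide each component of $F$ with more than $r^2$ centres into paths containing between $r^2/3$ and $r^2$ centres. We do this by *marking* edges that lie in no gadget. Such an edge exists between any two consecutive centres, as the gadgets are vertex-disjoint. The marked edges stay in $F$.

The *segments* are the components of $F$ minus its marked edges. Each is a path or a cycle with at most $r^2\le n/r$ centres, and each unused gadget lies within one segment. Let $\mathcal B$ be the set of gadgets with a vertex within distance $r$ in $F$ of a marked edge. Then $|\mathcal B|\le(3n/r^2)(2r+2)\le\zeta n$.

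*Step 2: colours.* Independently for each segment, assign each of the colours $0,1,2$ with probability $\kappa^2$, and leave the segment uncoloured otherwise. A gadget takes the colour of the segment containing its centre. Call $P\in\mathcal P$ *balanced* if each exit of $P$ is accepted by at least $\kappa^3d/2$ gadgets of $\mathcal P$ of each colour.

Apply Fact 3.3 to the centres on each segment and sum over the segments. This shows that all but $\theta n$ vertices are adjacent to fewer than $\zeta^2d$ centres on every segment. Suppose that an exit has such a tip and is accepted by $g\ge\kappa d$ gadgets of $\mathcal P$. The number of these with a given colour has mean $\kappa^2g$ and variance at most $\kappa^2\zeta^2dg$. By Chebyshev's inequality, it is below $\kappa^2g/2$ with probability at most $4\zeta^2/\kappa^3$. By Markov's inequality, we can therefore fix a colouring with at most $\zeta n$ unbalanced gadgets and at most $9\kappa^2n$ coloured gadgets.

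Let $\mathcal D$ be a set of at most $10\zeta n$ gadgets that includes all unbalanced ones. Delete $\mathcal D$ from $\mathcal P$. Then repeatedly delete any gadget having an exit whose tip is adjacent to at least $\kappa^3d/4$ deleted centres. Call the remaining set $\mathcal W(\mathcal D)$. By Fact 3.3, at most $20\zeta n<\xi n$ gadgets are deleted in total. Hence:

- every search has a leaf whose gadget lies in $\mathcal W(\mathcal D)$;
- each exit of a gadget in $\mathcal W(\mathcal D)$ is accepted by at least $\kappa^4d$ gadgets of each colour in $\mathcal W(\mathcal D)$.

*Step 3: the first move.* Take $Z^+$ from Lemma 6.2(3). Let $\mathcal D$ consist of $Z^+$, $\mathcal B$ and the unbalanced gadgets, and put $\mathcal W=\mathcal W(\mathcal D)$. For each exit of a gadget in $\mathcal W$, add a *type $0$ request*, whose list consists of the accepting gadgets of colour $0$ in $\mathcal W$. The pair of requests and used gadgets remains good.

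Call the ends in $X$ *active*. When an active end is rotated, the resulting end becomes active in its place. Suppose that $j$ active ends have not yet been moved, and run a search from their full requests. At each new gadget, select the full request of the exit produced by performing safe rotations along that branch in the current graph. Keep a branch whose last gadget is in $\mathcal W$, and perform its rotations.

Repeating this moves all active ends to exits of gadgets in $\mathcal W$. The number of gadgets used is at most
$$\sum_{j=1}^{2k}\log_2(n/j)=O(k\log(n/k)).\tag{7.1}$$

*Step 4: the second move.* Call a segment *touched* if it contains the tip of a member of $X$ or a gadget used in Step 3. By (7.1), the number of centres on touched segments is
$$O(r^2k\log(n/k))=O(n\log r/r)\le\zeta n.\tag{7.2}$$
Apply Lemma 6.2(3) to the current pair to obtain a set $Z^{++}$. Let $\mathcal D'$ consist of $\mathcal D$, $Z^{++}$ and the gadgets with centres on touched segments. Then $|\mathcal D'|\le10\zeta n$. Put $\mathcal W'=\mathcal W(\mathcal D')$. For each exit of a gadget in $\mathcal W'$ and each $i\in\{1,2\}$, add a *type $i$ request*, whose list consists of the accepting gadgets of colour $i$ in $\mathcal W'$. The pair again remains good.

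Move all active ends once more, as in Step 3, but now use only type $0$ requests and stop at exits of gadgets in $\mathcal W'$. The cost is again bounded by (7.1). Let $F^*$ be the resulting graph. All rotations were safe, so every cycle of $F^*$ is a cycle of $F$.

*Step 5: separating the ends.* Call a segment *clean* if it is neither touched nor of colour $0$. The clean segments and the edges incident with them are the same in $F^*$ as in $F$. All gadgets in lists of types $1$ and $2$ lie on clean segments.

Let $R$ be $F^*$ with the vertices of the clean segments removed. The active ends are ends of $R$, and each path of $R$ has at most two of them. List the active ends so that two on the same path are consecutive. Let $X_1$ consist of the first $k$ and $X_2$ of the last $k$.

For $i\in\{1,2\}$, let $F^i$ be the disjoint union of the clean segments of colour $i$ and the paths of $R$ having an end in $X_i$. Then $F^1$ and $F^2$ are vertex-disjoint, except that they may share one path $R_0$ of $R$.

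*Step 6: bridging.* We remove the active ends in $k$ rounds. Suppose that $j$ remain on each side. For each $i\in\{1,2\}$, run a search from the type $i$ requests of the active ends on side $i$. Select type $i$ requests throughout, using rotations that are safe in the current $F^i$.

By (K2), there are at least $\kappa dn$ bridges between the two sets of leaves. We seek one whose gadgets are unused, are outside $\mathcal B$, and lie on two different clean uncoloured segments, neither of which was used in an earlier round.

By Steps 1 and 2 and the estimate (7.2), these conditions exclude $O(\kappa^2n)$ individual gadgets, and hence $O(\kappa^2dn)$ bridges. It remains to count bridges within one segment. Let $T_S$ be the set of vertices $z_1$ of the unused gadgets of $\mathcal Q$ on a segment $S$. By (A2), there are at most
$$\sum_Se(T_S,T_S)\le\Big(\frac{r^2}{\alpha n}+\theta\Big)dn\le\kappa^2dn$$
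such bridges. So a suitable bridge exists.

Keep the two branches leading to it, and perform their rotations in the whole graph and in $F^1$ and $F^2$ respectively. Then bridge the two resulting ends. The edges added by bridging are not put into $F^1$ or $F^2$.

After $k$ rounds we obtain $F'$, having used $O(k\log(n/k))$ gadgets in all. Discard the requests of types $0$, $1$ and $2$. This leaves a configuration satisfying (1) and (2).

*Step 7: new cycles.* Let $C$ be a cycle of $F'$ that is not a cycle of $F$. Note that $C$ is a component of $F'$.

Suppose first that $C$ contains an edge added by bridging. Then $C$ contains a component of $S-z_0z_1$, where $S$ is a segment carrying one of the gadgets of that bridge. If $S$ is a cycle, then $|C|\ge|S|\ge r$. If $S$ is a path, then $C$ follows it from the gadget to one of its endpoints and leaves by a marked edge. The gadget is outside $\mathcal B$, so again $|C|\ge r$.

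Suppose next that $C$ contains a marked edge incident with a clean segment $S$. From this edge, $C$ either traverses all of $S$ or follows it to a gadget used in Step 6. We have $|S|\ge r^2/3$, and no gadget used in Step 6 is in $\mathcal B$. So $|C|\ge r$.

There is no other possibility. After deleting the two kinds of edges just considered, $F'$ is the disjoint union of $F^1\cup F^2$ and a subgraph of $F^*$. None of $F^1$, $F^2$ and $F^*$ contains a new cycle. If the shared path $R_0$ exists, then one of its endpoints has been joined to the rest of $F^1$ and the other to the rest of $F^2$. It is the only connection between these parts, so it lies on no cycle of $F^1\cup F^2$.

This proves (3). Under the hypothesis of (4), no edge is marked and no segment is a cycle. Both cases above are then impossible, so $F'$ has no cycles. ∎

**Lemma 7.2.** *Let $F$ be a compatible linear forest with at most $5\gamma n$ paths and no isolated vertices, which contains all gadgets of the kit. Then there is a configuration $(F',L,Z)$ with $V(F')=V(F)$ and $|Z|\le\zeta n$ such that:*

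1. *$F'$ is a linear forest with at most $n^{0.7}$ paths, and all its ends are darts of gadgets of the kit;*
2. *every edge of $F$ outside the gadgets of the kit belongs to $F'$;*
3. *$L$ contains a request for every dart of every gadget of the other three kits.*

*Proof.* Start with $Z=\emptyset$. Let $L$ contain one full request for each dart of each gadget of all four kits, and one extra full request for each end of $F$. Apply Lemma 6.2(1) to each extra request in turn, keep one of the two gadgets, and perform a safe rotation. This uses at most $10\gamma n$ gadgets and turns all ends into exits.

We now run phases with $a=a_0,2a_0,4a_0,\dots$, where $a_0=1/(5\gamma)$, for as long as $a<n^{0.3}$. At the start of a phase we have a linear forest with at most $n/a$ paths, all of whose ends have requests in $L$.

Put $r=4a$ and $k=\lfloor n/r^3\rfloor\ge1$. Apply Lemma 7.1 repeatedly until fewer than $2k$ ends remain. This takes at most $n/(ak)$ applications, and so uses $O((n/a)\log a)$ gadgets. The resulting graph has fewer than $k$ paths and at most $n/r$ cycles.

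Every cycle contains an edge added during this phase. Such an edge meets a newly used gadget at $z_0$ or $z_1$, and the cycle continues along that gadget through a fuse. Delete one such fuse from each cycle. This leaves a linear forest with at most $k+n/r\le n/(2a)$ paths.

Deleting a fuse $z_2z_3$ creates the ends $(z_1,z_2)$ and $(z_4,z_3)$, and the other fuse is symmetric. These darts are not exits, and their gadget was unused at the start of the phase. By Lemma 7.1(2), their requests are still in $L$, so the next phase can begin.

At all times, the number of used gadgets is at most
$$10\gamma n+\sum_aO\big((n/a)\log a\big)=O(\gamma n\log(1/\gamma))\le\zeta n,$$
which justifies each application of Lemma 7.1. We have deleted only edges of gadgets of this kit. Apart from the extra requests, we have removed only requests for darts of these gadgets. ∎

## 8 Closing the cycle

**Lemma 8.1.** *Let $V_0$ be a set of at most $\sigma n/2$ vertices avoiding the gadgets of a kit $(\mathcal P,\mathcal Q)$. Let $X$ be a set of $2m$ darts with distinct tips in $V_0$, where $1\le m\le n^{0.9}$. Then there is $A\subseteq V(G)\setminus V_0$ with $|A|\le\sigma n/4$ and the following property.*

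*If $F$ is a compatible linear forest in $G-A$ with no isolated vertices whose set of ends is $X$, then $F$ is contained in a compatible cycle with vertex set $V(F)\cup A$.*

*Proof.* A *switch* consists of a cycle $b_0a_0b_1a_1\dots b_ja_j$ with $j$ odd, and a pendant edge at each of its vertices. Each pendant edge must be compatible with both adjacent cycle edges. The outer endpoints of the pendant edges must be distinct and lie off the cycle.

Start with no used gadgets. Take one full request for each dart of each gadget of the kit, and two for each member of $X$, one of which is a spare.

*Building switches.* Apply Lemma 6.2(1) to a spare request and keep one gadget $P$. Apply it again to the dart $(z_1,z_0)$ of $P$, obtaining two more gadgets. Run a search from the dart $(z_1,z_0)$ of each of these, always selecting the dart $(z_1,z_0)$ of a new gadget. Continue one search for up to three more levels, so that the depths $h,h'$ satisfy $h+h'\equiv1\pmod4$. By (K2), there is a bridge between two leaves, one from each search, that avoids the at most $2m$ gadgets of earlier bridges. Keep the two corresponding branches.

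The centre of $P$, the centres on the two branches and the vertices $z_0,z_1,z_1',z_0'$ of the bridge form a cycle. Its length is $h+h'+7\equiv0\pmod4$. Give each centre of a gadget of $\mathcal P$ on this cycle the pendant edge $z_0z_1$. Give the four vertices of the bridge the pendant edges $z_0z_{-1}$, $z_1z_2$, $z_1'z_2'$ and $z_0'z_{-1}'$. By the definitions of accepting and of a bridge, this is a switch. The requests for its pendant edges, directed away from the cycle, are still available.

In this way we build disjoint switches $S_1,\dots,S_{m-1}$, each on $O(\log n)$ vertices.

*Joining darts.* We can join any two of the outward pendant darts and members of $X$ as follows. Run a search from each, always selecting the dart $(z_0,z_1)$. Every branch then describes a compatible path that extends its root dart. Lemma 5.1 joins two leaves, one from each search, while avoiding $V_0$, the gadgets of the kit and all earlier joining paths. Keep the two corresponding branches.

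Write $X=\{x_1,y_1,\dots,x_m,y_m\}$. Using $O(m\log n)$ such joins, construct disjoint compatible paths $R_1,\dots,R_m$ with the following properties.

- The path $R_i$ joins the tips of $x_i$ and $y_i$, and it extends both darts compatibly.
- If $i>1$, it first traverses the edges $a_1b_1,a_2b_2,\dots,a_jb_j$ of $S_{i-1}$, in this order and direction.
- If $i<m$, it then traverses the edge $a_0b_0$ of $S_i$.
- It enters and leaves each of these edges by the pendant edges.

Altogether we use $O(m\log^2n)$ gadgets and $O(\ell m\log^2n)$ vertices, so all searches and all applications of Lemma 5.1 are valid. Let $A$ be the set of internal vertices of the paths $R_i$.

*Merging cycles.* Given $F$, the graph $F\cup R_1\cup\dots\cup R_m$ is a compatible union of disjoint cycles, each containing some $R_i$. Consider $i=1,\dots,m-1$ in turn. If $V(R_i)$ and $V(R_{i+1})$ lie in different cycles, replace the edges $a_sb_s$ of $S_i$ by the edges $a_sb_{s+1}$, with indices modulo $j+1$. Since $j$ is odd, the two cycles become the single cycle
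$$a_0b_1\cdots a_2b_3\cdots a_{j-1}b_j\cdots a_1b_2\cdots a_3b_4\cdots a_jb_0\cdots a_0 .$$
This cycle is compatible, because every new edge is adjacent in it only to pendant edges. The operation leaves intact the edge $a_0b_0$ and the subpath from $a_1$ to $b_j$ of every other switch. At the end, all the sets $V(R_i)$ lie in one cycle, and this cycle contains $F$. ∎

## 9 Proof of the main theorems

*Proof of Theorem 3.1.* Let $\mathcal K_1,\dots,\mathcal K_4$ be the kits of Lemma 6.1. By Corollary 5.2, join the gadgets of $\mathcal K_1$ into a compatible linear forest $F_1$, and those of $\mathcal K_2$ and $\mathcal K_3$ into a compatible linear forest $F_2$. Each forest has at most $3\gamma n$ paths and $O(\ell qn)$ vertices. We choose them disjoint from each other, from $V(M)$ and from the gadgets of $\mathcal K_4$.

Apply Lemma 7.2 to $F_1$ with the kit $\mathcal K_1$, obtaining a configuration $(F_1',L,Z)$. Cut each path of $F_1'$ with more than $n^{0.2}$ centres into paths with between $n^{0.2}/3$ and $n^{0.2}$ centres, deleting only edges outside gadgets. The resulting forest $F_1''$ has at most $4n^{0.8}$ paths. Apply Lemma 8.1 to its set of ends, with the kit $\mathcal K_4$ and $V_0=V(F_1)\cup V(F_2)\cup V(M)$. Let $A$ be the resulting set.

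By Lemma 4.1, $G-(V_0\cup A)$ has a spanning compatible linear forest with at most $\gamma n$ components. Add $F_2$ and $M$ to this forest. For each isolated vertex $v$, choose any dart with tip $v$. By (6.1) and Hall's theorem, these darts are accepted by distinct gadgets of $\mathcal K_3$. For each such $v$, add the edge $vz_0$ and delete the edge $z_0z_1$ of its gadget.

We now have a compatible linear forest on $V(G)\setminus(V(F_1)\cup A)$ with at most $5\gamma n$ paths and no isolated vertices. It contains $M$ and all gadgets of $\mathcal K_2$. Lemma 7.2, applied with $\mathcal K_2$, turns it into a linear forest $F_2'\supseteq M$ with $k\le n^{0.7}$ paths. All ends of $F_2'$ are darts of gadgets of $\mathcal K_2$. By Lemma 7.2(3) for $\mathcal K_1$, they have requests in $L$.

Apply Lemma 7.1 to the configuration $(F_1''\cup F_2',L,Z)$, with the kit $\mathcal K_1$, with $r=n^{0.1}$, and with $X$ the set of ends of $F_2'$. We have $k\le n/r^3$, and every path contains at most $r^2$ centres of $\mathcal K_1$. We therefore obtain a spanning compatible linear forest of $G-A$ that has no isolated vertices, contains $M$, and has the same ends as $F_1''$. By the choice of $A$, it lies in a compatible Hamilton cycle. ∎

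For the next two proofs, note that bijumbledness with $\beta\le cpn$ forces $pn\ge1/(2c)$. Indeed, testing it on single vertices gives $p\le\beta$ and $1-p\le\beta$. Moreover, every spanning subgraph $H$ of $\Gamma$ satisfies
$$e_H(X,Y)\ge\delta(H)|X|-p|X|(n-|Y|)-\beta\sqrt{|X|(n-|Y|)}.\tag{9.1}$$

*Proof of Theorems 1.4 and 1.6.* It suffices to prove Theorem 1.6. Choose $c\ll\theta\ll\alpha\ll\varepsilon,\rho$ and let $M=\emptyset$. Bijumbledness gives $d\le2pn$, and it gives (A2) because $p\le2d/n$. Condition (A3) follows from (9.1). Every dart with tip $v$ has at least $d(v)-1-(1-\rho)d/2\ge(1/2+\alpha)d(v)$ extensions, so (A4) holds. Conditions (A1) and (A5) are immediate, and Theorem 3.1 applies. ∎

*Proof of Theorem 1.7.* Call the given subgraph $H$, and assume that $\rho<1$. Choose $c\ll\theta\ll\alpha\ll\eta\ll\rho,\delta-1/2$, and put
$$d=(1-\rho/2)\,\frac{\delta+\sqrt{2\delta-1}}2\,pn\ge pn/8 .$$
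In this proof, implicit constants are absolute.

We first find weights $w:E(H)\to[\eta,1]$ with total $d$ at every vertex. Write $w=\eta+(1-\eta)w'$. We need $w':E(H)\to[0,1]$ with total
$$f(v)=\frac{d-\eta d_H(v)}{1-\eta}=(1\pm O(\eta))d$$
at each $v$. By the max-flow min-cut theorem in the bipartite double cover, it suffices to show that $e_H(X,Y)\ge f(X)+f(Y)-f(V(H))$ for all $X,Y$.

Let $|X|=xn$ and $|Y|=yn$. We may assume that $x\le y$ and that the right-hand side is positive. Then $1-y\le(1+O(\eta))x$, so $y\ge1/2-O(\eta)$. The right-hand side is at most $dn(x+y-1+O(\eta)x)$. By (9.1), it is enough to prove that
$$x(\delta'+y-1)\ge\frac d{pn}(x+y-1),\qquad\text{where }\delta'=\delta-O(\eta).$$
The left-hand side is non-negative, so we may assume that $x+y>1$. Put $u=2y-1$ and $a=2\delta'-1$. Since $x\le y\le1$,
$$\frac{x(\delta'+y-1)}{x+y-1}\ge\frac{y(\delta'+y-1)}{2y-1}=\frac{(1+u)(a+u)}{4u}\ge\frac{\delta'+\sqrt{2\delta'-1}}2\ge\frac d{pn}.$$
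So $w$ exists.

Form $G$ by keeping each edge $e$ independently with probability $w(e)$. For $X,Y$ as in (A3), inequality (9.1) gives $\mathbb E\,e_G(X,Y)\ge2\alpha d|X|$. By the Chernoff bound and a union bound over at most $4^n$ pairs, (A3) fails with probability at most $e^{-n}$.

A given degree differs from $d$ by more than $\theta d$ with probability at most $2e^{-\theta^2d/3}$. Each such event shares edges with at most $16d$ others. Apply the general local lemma, with weight $d^{-2}$ for each degree event and weight $1/2$ for the failure of (A3). We obtain $G\subseteq H$ satisfying (A3) with all degrees $(1\pm\theta)d$.

Condition (A2) is inherited from $\Gamma$. The system is $(1-\rho/2)d/2$-bounded, so (A4) holds. Apply Theorem 3.1 with $M=\emptyset$. ∎

*Proof of Theorem 1.5.* For the random graph process, put $p=\log n/n$. In the usual coupling, a.a.s. $G(n,p)\subseteq G\subseteq G(n,p')$, where $np'=\log n+2\log\log n$ (see [12]). In both models, put $d=np$ and call a vertex *small* if its degree is less than $d/100$. The following hold a.a.s.

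1. All degrees lie in $[2,10d]$, and all but $o(n)$ of them are $(1+o(1))d$.
2. $G$ is $(p,o(d))$-bijumbled.
3. No two small vertices are within distance four, and no small vertex lies in a triangle.

Statement (1) is standard [12]. For $np\ge\log n$, the adjacency matrix of $G(n,p)$ a.a.s. differs from its expectation by $O(\sqrt{np})$ in operator norm [18, Theorem 5.2]. This gives (2), using the two inclusions in the case of the process.

For (3), a.a.s. there are no small vertices if $d\ge2\log n$. Otherwise, a vertex has fewer than $d/100$ neighbours in $G(n,p)$ outside any five fixed vertices with probability at most $n^{-0.9}$. So the expected number of paths and triangles violating (3) is $O(n^{-0.8}\log^4n)$. For the process, we count these paths and triangles in $G(n,p')$.

Now fix any system as in the theorem. Every small vertex $z$ has a compatible pair of edges $uz,zv$, since $(1/2-\varepsilon)d(z)<d(z)-1$. Delete $z$ and add the edge $uv$. Give this edge the incompatibilities of $uz$ at $u$ and those of $zv$ at $v$.

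By (3), the added edges are new and form a matching $M$. Also by (3), each remaining vertex loses at most one edge and has at most three neighbours in $V(M)$. The resulting graph has $(1-o(1))n$ vertices and is still $(p,o(d))$-bijumbled. For fixed $\theta\ll\alpha\ll\varepsilon$ and large $n$, it therefore satisfies (A1)–(A5). Theorem 3.1 gives a compatible Hamilton cycle containing $M$. Replacing each edge $uv\in M$ by its path $uzv$ gives a compatible Hamilton cycle of $G$. ∎

## 10 Open problems

Our proof relies heavily on the strong expansion of small sets. We do not know whether a spectral gap alone is enough.

**Question 10.1.** Does Theorem 1.4 remain true if the condition $d/\lambda\ge C$ is replaced by $\lambda\le(1-\varepsilon)d$ and $d\ge d_0(\varepsilon)$?

Theorems 1.4–1.6 have the optimal constant, but we do not claim this for Theorem 1.7. Let $\mu(\delta)$ be the optimal constant for graphs of minimum degree $\delta n$, as in [5, Definition 1.3].

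**Question 10.2.** Does Theorem 1.7 hold with $\mu(\delta)$ in place of $(\delta+\sqrt{2\delta-1})/4$?
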